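# LRU attains the subset-entropy bound for stochastic caching up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Levin, Naor and Panigrahi proved that LRU is $O(h^3)$-competitive on i.i.d. requests, where $h$ is the subset entropy of the request distribution. They asked whether the ratio is $O(h)$. We prove that it is at most $h+O(1)$, with $h$ measured in nats. This is optimal up to the additive constant, even among randomized algorithms that know the distribution. In particular, the worst ratio of LRU on i.i.d. inputs with cache size $k$ is $\ln k+O(1)$. We also give a formula, accurate up to absolute constant factors, for the best competitive ratio on each distribution and horizon. LFU attains it up to a constant factor.

## 1. Introduction

### Model

There are $n$ pages and a cache of size $k$, with $1\le k<n$. Requests are drawn independently from a distribution $p_1\ge\dots\ge p_n>0$. The cache starts empty, a requested page must be in the cache when it is served, and each load costs 1.

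Write $\mathrm{ALG}_T$ for the cost of an algorithm on $T$ requests and $\mathrm{OPT}_T$ for the offline optimum. The competitive ratio is $\mathbb E\,\mathrm{ALG}_T/\mathbb E\,\mathrm{OPT}_T$.

Pages $1,\dots,k$ form the *head* and the others form the *tail*. The tail mass is $\beta=\sum_{i>k}p_i$. The *$k$-subset entropy* of [9] is
$$h=\max_{1\le |S|\le k}\ \sum_{i\in S}\frac{p_i}{p(S)}\ln\frac{p(S)}{p_i}\ \le\ \ln k .$$

LRU evicts the least recently used page. LFU, as defined in [9], keeps the (up to) $k$ pages requested most often so far, with ties broken in favour of cached pages. It pays nothing on a hit and at most two loads on a miss.

### Previous results

On adversarial inputs, LRU has ratio $k$ [11]. The best randomized ratio is the harmonic number $H_k$ [5, 10], and the lower bound already holds for uniform i.i.d. requests to $k+1$ pages [5].

For i.i.d. requests, Kumar, Levin, Naor and Panigrahi [9] proved the following, where $h$ should be read as $\max(h,1)$.

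- Keeping the head in the cache, which requires knowing $p$, is $O(h)$-competitive.
- LFU has expected cost $O(T\beta+kh)$ and is $O(h)$-competitive.
- LRU is $O(h^3)$-competitive, and hence $O(\log^3k)$-competitive.

Their first open problem is whether LRU is $O(h)$-competitive. They show that their method cannot give a bound below $h^2$. They also note that $h$ is not a lower bound on the ratio for each individual distribution.

Two later papers are relevant. Christou [3] obtains ratio $(2+o(1))\ln k$ for i.i.d. $k$-server with a known distribution. Chawla and Christou [1] study weighted i.i.d. caching with predictions. They bound the offline cost rate from below by a relaxation that is tight up to a constant factor. To my knowledge, $O(h^3)$ has remained the best bound for LRU, and no algorithm was known to have ratio $(1+o(1))h$.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $k$, $p$ and $T$,*
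$$\mathbb E\,\mathrm{LRU}_T\le (h+C)\,\mathbb E\,\mathrm{OPT}_T .$$
*Conversely, for all integers $2\le j\le k$ there is a distribution with $h=\ln j$ on which every online algorithm has ratio at least $h$ as $T\to\infty$. This holds even if the algorithm is randomized and knows $p$.*

The upper bound is the main result. It answers the question of [9] with the optimal leading constant. The lower bound is a padded form of the example in [5]. We do not optimize $C$, and the value the proof gives is large.

The second theorem treats each distribution separately. Define $\tau$ and $\Phi$ by
$$\sum_{i=1}^n\bigl(1-e^{-p_i\tau}\bigr)=k+\tfrac12,\qquad \Phi=\frac1\tau\sum_{i>k}\bigl(1-e^{-p_i\tau}\bigr).$$
Thus $\tau$ is the characteristic time of Fagin [4] and of Che, Tung and Wang [2], taken at cache size $k+\frac12$. Let $D_T$ be the number of distinct pages among $T$ requests, and put
$$d_T=\mathbb E\min(k,D_T),\qquad \rho_T=\frac{T\beta+d_T}{T\Phi+d_T}.$$

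**Theorem 2.** *For all $k$, $p$ and $T\ge1$:*

1. $\frac13(T\Phi+d_T)\le\mathbb E\,\mathrm{OPT}_T\le 6(T\Phi+d_T)$.
2. $\mathbb E\,\mathrm{LFU}_T\le 6T\beta+30d_T$.
3. *Every online algorithm has ratio at least $\rho_T/12$, and LFU has ratio at most $90\rho_T$.*

A constant-factor estimate of the long-run offline cost already follows from [1]. What part 1 adds is the closed form, which we use to prove Theorem 1. Part 2 reduces the additive term of [9] from $O(kh)$ to $O(k)$.

### Method

The proof in [9] compares LRU and the optimum with $\beta$ separately, and each comparison can lose a factor $h$. We compare the two directly.

LRU's miss rate is the expected probability mass of the pages that are not among the first $k$ distinct pages of a random sequence. Each such page that appears in a time window forces one offline load in that window. We show that essentially one window length matters, which gives $O(h)$. A weighted family of windows with random lengths then gives $h+O(1)$.

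Throughout, constants hidden in $O(\cdot)$ are absolute.

## 2. Cost rates and windows

The offline cost is subadditive under concatenation of request sequences. By Kingman's subadditive ergodic theorem [8], $\mathrm{OPT}_T/T$ converges almost surely and in mean to
$$\omega:=\inf_T \mathbb E\,\mathrm{OPT}_T/T .$$

We use the standard Poisson embedding (see [6, 7]), which places the requests at the points of a rate-one Poisson process. The first request to page $i$ comes at a time $X_i$. These times are independent, and $X_i$ is exponential with rate $p_i$. Put
$$N(t)=\#\{i:X_i\le t\},$$
and let $Y$ and $Y'$ be the $k$-th and $(k+1)$-st smallest of the $X_i$. Call page $i$ *late* if $X_i>Y$. The number of late pages that have appeared by time $t$ is $(N(t)-k)^+$. Set
$$\ell=\sum_i p_i\Pr(i\text{ is late}).$$

**Lemma 1.**

- (a) $\max(T\omega,d_T)\le \mathbb E\,\mathrm{OPT}_T\le T\omega+d_T$.
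- (b) Every online algorithm has expected cost at least $\max(T\beta,d_T)$.
- (c) $\mathbb E\,\mathrm{LRU}_T\le T\ell+d_T$.

*Proof.* (a) The lower bound follows from the definition of $\omega$ and from $\mathrm{OPT}_T\ge D_T$.

For the upper bound, cut an optimal schedule for $jT$ requests into $j$ blocks of length $T$. To serve one block from an empty cache, first load those pages that the block requests and that the schedule holds when the block starts. Then imitate the schedule. This gives $j\,\mathbb E\,\mathrm{OPT}_T\le \mathbb E\,\mathrm{OPT}_{jT}+jd_T$. Divide by $j$ and let $j\to\infty$.

(b) An online cache is independent of the next request and omits mass at least $\beta$. The bound $d_T$ follows from (a).

(c) Extend the sequence by an infinite i.i.d. past. Call a request *bad* if its page is not among the $k$ most recent distinct pages of the extended sequence. Reading backwards, we see that each request is bad with probability $\ell$. LRU pays $\min(k,D_T)$ while its cache fills, and each later miss is a bad request. ∎

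The upper bound of Theorem 1 therefore reduces to
$$\ell\le (h+O(1))\,\omega. \tag{1}$$

The next lemma is the usual lower bound by counting distinct pages, as in [5], applied at stopping times.

**Lemma 2.** For every stopping time $\sigma$ of finite mean,
$$\mathbb E(N(\sigma)-k)^+\le\omega\,\mathbb E\sigma. \tag{2}$$
More generally, let $W\ge 0$ be a random function. Suppose that for each $y>0$ we have $\{t>0:W(t)\ge y\}=(0,\sigma_y]$, where $\sigma_y\ge 0$ is a stopping time of finite mean. Then
$$\mathbb E\sum_{i\text{ late}}W(X_i)\le\omega\,\mathbb E\int_0^\infty W(t)\,dt. \tag{3}$$

*Proof.* Assume $\mathbb E\sigma>0$. Applying the stopping rule repeatedly cuts the process into i.i.d. windows. A window with $N$ distinct pages forces at least $(N-k)^+$ loads. Almost surely, the first $j$ windows contain $(1+o(1))j\,\mathbb E\sigma$ requests. The strong law of large numbers now gives (2).

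For (3), note that
$$\sum_{i\text{ late}}W(X_i)=\int_0^\infty (N(\sigma_y)-k)^+dy,\qquad \int_0^\infty W(t)\,dt=\int_0^\infty\sigma_y\,dy,$$
and integrate (2) over $y$. ∎

## 3. The offline rate

Write
$$m(t)=\mathbb EN(t),\qquad V(t)=\operatorname{Var}N(t),\qquad A(t)=\sum_{i>k}(1-e^{-p_it}).$$
Then $m(\tau)=k+\frac12$ and $\Phi=A(\tau)/\tau$. We will use the identity
$$V(t)=\sum_i e^{-p_it}(1-e^{-p_it})=m(2t)-m(t). \tag{4}$$
Let $a_i=1-e^{-p_i\tau}$. This sequence is nonincreasing and sums to $k+\frac12$.

**Lemma 3.** $\Phi/2\le\omega\le6\Phi$.

*Proof. Lower bound.* We have $\sum_{i\le k}(1-a_i)=A(\tau)-\frac12$. Therefore
$$V(\tau)=\sum_i a_i(1-a_i)\ge a_k\bigl(A(\tau)-\tfrac12\bigr)+(1-a_k)A(\tau)\ge A(\tau)-\tfrac12 .$$
By (2) and (4), $2\tau\omega\ge m(2\tau)-k=\frac12+V(\tau)\ge A(\tau)$.

*Upper bound.* Let $v=V(\tau/2)$. By (4), $m(\tau/2)=k+\frac12-v$. Cantelli's inequality gives
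$$\Pr\bigl(N(\tau/2)\ge k+1\bigr)\le\frac{v}{v+(v+\frac12)^2}\le\frac13 .$$
So $\sigma=\min(Y',\tau/2)$ has mean at least $\tau/3$. Cut the process into windows using $\sigma$.

We claim that a window with $z$ distinct tail pages can be served offline with at most $2z$ loads, starting and ending with the head in the cache.

If the window has at most $k$ distinct pages, then at least $z$ head pages are not requested in it. Swap them for the $z$ tail pages, and swap back at the end. Otherwise, the last request is the first occurrence of the $(k+1)$-st distinct page. Serve the earlier requests as just described. The last request is then free if it is to a head page, and costs two more loads if it is to a tail page. This proves the claim.

Since $\mathbb Ez\le A(\tau)$, the strong law gives $\omega\le 2A(\tau)/(\tau/3)=6\Phi$. ∎

As in [9], entropy enters through the number of pages of comparable probability. Put
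$$M=\max_{y>0}\#\{i\le 2k:\ y\le p_i<2y\},\qquad x=p_{k+1}\tau .$$

**Lemma 4.**

- (a) $\ln M\le h+\ln4$.
- (b) $\sum_{i>2k}p_i\le4\omega$.
- (c) $\beta\le(1+x)\Phi\le2(1+x)\omega$.
- (d) $x\le\ln(2M+1)$ and $V(\tau/2)\ge\frac12(e^{x/2}-1)$.

*Proof.* (a) Take $j=\min(k,M)\ge M/2$ pages from a band attaining $M$. Conditioned on this set, each has probability at most $2/j$. So $h\ge\ln(j/2)$.

(b) For $i>2k$ we have $a_i\le(k+\frac12)/(2k+1)=\frac12$, so $p_i\tau=-\ln(1-a_i)\le2a_i$. The sum is therefore at most $2\Phi\le4\omega$.

(c) Apply $y\le(1+y)(1-e^{-y})$ to $y=p_i\tau\le x$, and sum over $i>k$.

(d) Since $\sum_{i\le k+1}a_i\le k+\frac12$, we have $\sum_{i\le k+1}e^{-p_i\tau}\ge\frac12$. Grouping these pages into dyadic bands gives
$$\tfrac12\le M\sum_{j\ge0}e^{-2^jx}\le \frac{M}{e^x-1}.$$
Also $V(\tau/2)=\sum_ie^{-p_i\tau}(e^{p_i\tau/2}-1)$, and the terms with $i\le k+1$ contribute at least $\frac12(e^{x/2}-1)$. ∎

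## 4. The arrival times of late pages

Define
$$G(t)=\Pr(N(t)\ge k),\qquad F(t)=\Pr(N(t)\ge k+1),\qquad g(t)=\mathbb E(N(t)-k)^+ .$$
Let $F_i(t)$ be the probability that at least $k$ pages other than $i$ appear by time $t$. On the event that $i$ is late, $X_i$ has density
$$f_i(t)=p_ie^{-p_it}F_i(t).$$
Consequently
$$g'(t)=\sum_if_i(t),\qquad \ell=\sum_i\int_0^\infty p_if_i(t)\,dt. \tag{5}$$
The **cost** of a set of pairs $(i,t)$ means its contribution to this expression for $\ell$. The cost of a page $i$ is the cost of all pairs $(i,t)$ with $t>0$.

**Lemma 5.** For all $s,t>0$:

- (a) $F(t)\le g(t)\le\omega t$, and $F(t)\le F_i(t)\le\min\bigl(G(t),\,F(t)/(1-e^{-p_it})\bigr)$.
- (b) $g(t)\le A(t)G(t)$ and $g(t)^2\le\bigl(A(t)+A(t)^2\bigr)F(t)$.
- (c) $1-G(jt)\le(1-G(t))^j$ for integers $j\ge1$. If $t\le s$ and $G(s)\le\frac12$, then $G(t)\le4G(s)\,t/s$.
- (d) $V(t)\le4\omega t+4/G(t)$.
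- (e) If $p_is\ge1$, then $\int_s^\infty p_if_i\le p_ie^{-p_is}\min(1,4\omega s)$.
- (f) The pages with $p_is\le1$ have total cost at most $4\omega/G(s)$.

*Proof.* (a) The bound $g(t)\le\omega t$ is (2). We also have
$$(1-e^{-p_it})F_i(t)=\Pr(X_i\le t,\ N(t)>k)\le F(t).$$
The other inequalities are immediate.

(b) Let $Q$ be the number of tail pages seen by time $t$. Then $(N(t)-k)^+\le Q\,\mathbf 1\{N(t)>k\}$. Taking expectations gives
$$g(t)\le\sum_{i>k}(1-e^{-p_it})F_i(t)\le A(t)G(t).$$
The second bound follows from Cauchy–Schwarz and $\mathbb EQ^2\le A(t)+A(t)^2$.

(c) If an interval of length $jt$ has fewer than $k$ distinct pages, so does each of its $j$ independent pieces of length $t$. For the second claim, take $j=\lfloor s/t\rfloor\ge s/(2t)$. Then $1-G(s)\le e^{-jG(t)}$, so $jG(t)\le-\ln(1-G(s))\le2G(s)$.

(d) By (2) and (4), $m(t)\le k+2\omega t-V(t)$. If $V(t)>4\omega t$, then $k-m(t)\ge V(t)/2$, and Chebyshev's inequality gives $G(t)\le4/V(t)$.

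(e) For $t\ge s$, part (a) gives $F_i(t)\le\min(1,2\omega t)$. Integrate each of these two bounds against $p_i^2e^{-p_it}$, and use $s+1/p_i\le2s$.

(f) The late pages are exactly those unseen at time $Y$. By memorylessness, a late page with $p_is\le 1$ appears by time $Y+s$ with conditional probability $1-e^{-p_is}\ge p_is/2$. Part (c) gives $\mathbb EY\le s/G(s)$. Applying (2) with $\sigma=Y+s$ yields
$$\frac s2\sum_{i:\,p_is\le1}p_i\Pr(i\text{ is late})\le\omega(\mathbb EY+s)\le\frac{2\omega s}{G(s)}. \qquad ∎$$

The next lemma says that if the bound $g(t)\le\omega t$ is tight up to a constant factor, then so are the bounds $G(t)\le 1$ and $F(t)\le\min(1,\omega t)$.

**Lemma 6.** There is an absolute constant $c\in(0,1]$ such that $g(t)\ge\omega t/40$ implies
$$G(t)\ge c\qquad\text{and}\qquad F(t)\ge c\min(1,\omega t).$$

*Proof.* We first show that, for all $t>0$,
$$A(t)\sqrt{G(t)}=O(\omega t). \tag{6}$$
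If $t\ge\tau/2$, concavity of $A$ gives $A(t)\le 2tA(\tau/2)/\tau\le2\Phi t\le4\omega t$.

If $t<\tau/2$, then $A(t)\le\beta t\le2(1+x)\omega t$, which suffices when $x\le3$. When $x>3$, Lemma 4(d) gives $v:=V(\tau/2)\ge\frac12(e^{x/2}-1)\ge1$. Then $k-m(\tau/2)=v-\frac12\ge v/2$. By Chebyshev's inequality,
$$G(t)\le G(\tau/2)\le4/v=O(e^{-x/2}).$$
Since $(1+x)e^{-x/4}$ is bounded, (6) follows.

Now suppose $g(t)\ge\omega t/40$. Lemma 5(b) and (6) give $\omega t/40\le O(\omega t)\sqrt{G(t)}$, so $G(t)=\Omega(1)$. By (6) again, $A(t)=O(\omega t)$. Finally, Lemma 5(b) gives
$$F(t)\ge\frac{g(t)^2}{A(t)+A(t)^2}=\Omega\bigl(\min(1,\omega t)\bigr). \qquad ∎$$

## 5. Reduction to one time scale

Set $K=16e/c$, with $c$ from Lemma 6. Fix an absolute integer $L_0\ge2$ such that every $L\ge L_0$ satisfies
$$16\ln L\le L\qquad\text{and}\qquad (1-e^{-L/K})^{-1}\le1+1/L. \tag{7}$$
Let $L=\max(\lceil\ln M\rceil,L_0)$. By Lemma 4,
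$$L\le h+O(1),\qquad M\le e^L,\qquad \beta=O(L\omega). \tag{8}$$

The function $G$ increases continuously from 0 to 1. Define $t_0$, $\lambda$ and a set of pages $R$ by
$$G(t_0)=L^{-2},\qquad \lambda=L/t_0,\qquad R=\{i\le2k:\ L^{-2}<p_it_0<2L\}.$$
In particular, $p_i<2\lambda$ for $i\in R$.

**Lemma 7.**

- (a) The pairs outside $R\times[t_0,\infty)$ have cost $O(\omega)$.
- (b) The pairs in $R\times(2t_0,\infty)$ have cost $O(\omega\ln^2L)$.

*Proof.* The function $y^2e^{-y}$ decreases for $y\ge2$. Grouping pages into dyadic bands and using $M\le e^L$, we get for every $t>0$
$$\sum_{i\le2k:\ p_it\ge2L}(p_it)^2e^{-p_it}\le M\sum_{j\ge1}(2^jL)^2e^{-2^jL}=O(1). \tag{9}$$

**(a)** The following six classes cover all the pairs in question.

*1. Pages $i>2k$.* They cost at most $4\omega$, by Lemma 4(b).

*2. Pages with $p_it_0\le L^{-2}$.* Lemma 5(c) gives $G(L^2t_0)\ge1-1/e$. By Lemma 5(f), these pages cost at most $8\omega$.

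*3. Pages $i\le2k$ with $p_it_0\ge2L$, at times $t\ge t_0$.* By Lemma 5(e), the cost is at most $4\omega\sum_i p_it_0e^{-p_it_0}$, summed over these pages. This is $O(\omega)$ by (9).

*4. Tail pages at times $t\le t_0$.* Since $F_i(t)\le G(t_0)$, the cost is at most $\beta L^{-2}$. This is $O(\omega)$ by (8).

*5. Head pages at times $t\le t_0$ with $p_it\ge2L$.* By Lemma 5(a)–(c) and $A(t)\le\beta t$,
$$F_i(t)\le2g(t)\le2\beta t\,G(t)\le8\beta L^{-2}t^2/t_0 .$$
By (9), the sum of $p_if_i(t)$ over these pages is $O(\beta L^{-2}/t_0)$. Its integral over $[0,t_0]$ is $O(\omega)$.

*6. Head pages at times $t\le t_0$ with $p_it<2L$.* Let $Z$ be the number of late head pages. A late page has $X_i\ge Y'$. So if it satisfies $X_i\le t_0$ and $p_iX_i<2L$, then $Y'\le t_0$ and $p_i\le2L/Y'$. The cost is therefore at most
$$2L\;\mathbb E\bigl[(Z/Y')\,\mathbf 1\{Y'\le t_0\}\bigr].$$

Exactly $k$ pages are not late, so $Z$ also equals the number of tail pages that are not late. For a tail page $j$, let $Y_j$ be the $k$-th smallest of the $X_i$ with $i\ne j$. It is independent of $X_j$. Page $j$ is not late exactly when $X_j<Y_j$, and in that case $Y'=Y_j$. Hence
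$$\mathbb E\Bigl[\frac Z{Y'}\mathbf 1\{Y'\le t_0\}\Bigr]=\sum_{j>k}\mathbb E\Bigl[\frac{1-e^{-p_jY_j}}{Y_j}\mathbf 1\{Y_j\le t_0\}\Bigr]\le\sum_{j>k}p_jF_j(t_0)\le\beta L^{-2}.$$
The cost is at most $2\beta/L$, which is $O(\omega)$ by (8).

**(b)** Put $B=16\ln L$, and for $i\in R$ put $s_i=\max(2t_0,B/p_i)$. Then $s_i\le L^3t_0$ by (7), and $p_is_i\ge p_it_0+B/2$.

If $2t_0<t\le s_i$, then $p_i\le B/t$. By (5), integration by parts and $g(t)\le\omega t$, these pairs cost at most
$$B\int_{2t_0}^{L^3t_0}\frac{g'(t)}t\,dt\le B\omega(1+3\ln L).$$

It remains to treat $t>s_i$. For $i\in R$ we have $1-e^{-p_it_0}\ge1/(2L^2)$. So (4) and Lemma 5(d) give
$$\sum_{i\in R}e^{-p_it_0}\le2L^2V(t_0)\le8L^2(\omega t_0+L^2).$$
By Lemma 5(e) and $e^{-B/2}=L^{-8}$, the pairs with $t>s_i$ cost at most
$$\frac{2L}{t_0}\cdot L^{-8}\cdot8L^2(\omega t_0+L^2)\min(1,4\omega L^3t_0)\le16L^{-5}(1+4L^5)\,\omega=O(\omega). \qquad ∎$$

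The remaining pairs, those in $R\times[t_0,2t_0]$, cost at most $2\lambda g(2t_0)\le4L\omega$. This already shows that LRU is $O(1+h)$-competitive. The next section gives the sharp bound.

## 6. Proof of Theorem 1

### Upper bound

By (1) and (8), it suffices to prove $\ell\le(L+O(1))\omega$.

Let $S=\{i\in R:p_i\ge\lambda/K\}$. Pages of $R\setminus S$ have $p_i<\lambda/4$. When $S$ is nonempty, define
$$u(t)=\sum_{i\in S}e^{-p_it},\qquad w(t)=-u'(t)=\sum_{i\in S}p_ie^{-p_it},\qquad r(t)=-\frac{w'(t)}{w(t)} .$$
Here $r(t)$ is the mean of the rates $p_i$, $i\in S$, under weights proportional to $p_ie^{-p_it}$. Its derivative is minus the corresponding variance, so $r$ is nonincreasing.

For $i\in S$ and $t\ge t_0$, Lemma 5(a) and (7) give
$$F(t)\le F_i(t)\le(1+1/L)F(t). \tag{10}$$
Thus, for $t\ge t_0$, we may replace the individual rates by their mean:
$$\sum_{i\in S}p_if_i(t)\le\Bigl(1+\frac1L\Bigr)r(t)w(t)F(t)\le\Bigl(1+\frac1L\Bigr)r(t)\sum_{i\in S}f_i(t). \tag{11}$$

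Let $t_1$ be the largest $t\in[t_0,2t_0]$ such that
$$r(t)\ge\lambda/4\qquad\text{and}\qquad u(t)\ge1/40,$$
provided that $S\neq\emptyset$ and such a $t$ exists.

#### Case 1: $t_1$ does not exist, or $g(t_1)<\omega t_1/40$

If $t_1$ does not exist, set $t_1=t_0$. We split $R\times[t_0,2t_0]$ into three parts.

- *Pairs with $t\le t_1$.* If $t_1=t_0$, they cost nothing. Otherwise they cost at most $2\lambda g(t_1)\le L\omega/10$.

- *Pairs with $t>t_1$, $i\in S$ and $u(t)<1/40$.* By (10) and $F(t)\le2\omega t_0$, we have $p_if_i(t)\le4(L+1)\omega\,p_ie^{-p_it}$. The integral of $w=-u'$ over $\{u<1/40\}$ is at most $1/40$. So these pairs cost at most $(L+1)\omega/10$.

- *All other pairs.* For these, either $i\notin S$ or $r(t)<\lambda/4$. By (11), they cost at most $(1+1/L)(\lambda/4)\,g(2t_0)\le(L+1)\omega/2$.

Together with Lemma 7, this gives
$$\ell\le\bigl(0.7(L+1)+O(\ln^2L)\bigr)\omega\le(L+O(1))\,\omega .$$

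#### Case 2: $t_1$ exists and $g(t_1)\ge\omega t_1/40$

Lemma 6 gives $G(t_1)\ge c$ and $F(t_1)\ge c\min(1,\omega t_1)$. By Lemma 5(f), the pages with $p_it_1\le1$ cost $O(\omega)$. Put
$$\Lambda=\{i\in R\setminus S:\ p_it_1>1\},\qquad t_2=t_1+K/\lambda .$$
By Lemma 7(a),
$$\ell\le O(\omega)+\sum_{i\in S\cup\Lambda}\int_{t_0}^\infty p_if_i . \tag{12}$$

**Step 1: the pages of $\Lambda$.** Let $i\in\Lambda$. By Lemma 5(e) and $F_i\ge F$,
$$\int_{t_1}^\infty p_if_i\le4p_ie^{-p_it_1}\min(1,\omega t_1)\le\frac4c\,f_i(t_1).$$
Since $F_i$ is nondecreasing and $p_i(t_2-t_1)\le1$, we have $f_i\ge f_i(t_1)/e$ on $[t_1,t_2]$. By the choice of $K$,
$$\frac\lambda4\int_{t_1}^{t_2}f_i\ge\frac K{4e}f_i(t_1)=\frac4c\,f_i(t_1).$$
Using also $p_i\le\lambda/4$ for the times in $[t_0,t_1]$, we obtain
$$\int_{t_0}^\infty p_if_i\le\frac\lambda4\int_0^{t_2}f_i\qquad(i\in\Lambda). \tag{13}$$

**Step 2: one weight function for $S$ and $\Lambda$.** Let $\sigma=\max_{i\in S}X_i$, and define
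$$W(t)=\max\Bigl(r(t)\,\mathbf 1\{t\le\sigma\},\ \frac\lambda4\,\mathbf 1\{t\le t_2\}\Bigr).$$
The function $r$ is deterministic, continuous and nonincreasing, and $\sigma$ is a stopping time of finite mean. So $W$ satisfies the hypothesis of Lemma 2.

For $i\in S$ we have $X_i\le\sigma$, and hence $W(X_i)\ge r(X_i)$. For $i\in\Lambda$ we have $W(X_i)\ge(\lambda/4)\mathbf 1\{X_i\le t_2\}$. Therefore (11), (12), (13) and (3) give
$$\ell\le O(\omega)+\Bigl(1+\frac1L\Bigr)\mathbb E\sum_{i\text{ late}}W(X_i)\le O(\omega)+\Bigl(1+\frac1L\Bigr)\,\omega\,\mathbb E\int_0^\infty W . \tag{14}$$

**Step 3: the integral of $W$.** Since $r\ge\lambda/4$ on $[0,t_1]$, we have $W=r$ on $[0,\min(\sigma,t_1)]$. Hence
$$\int_0^\infty W\le\int_0^\sigma r+\frac\lambda4(t_1-\sigma)^++\frac K4,\qquad\text{where}\quad \int_0^\sigma r=\ln\frac{w(0)}{w(\sigma)} .$$

We bound the logarithm first. Summing over dyadic bands below $2\lambda$ gives $w(0)\le4M\lambda$. Also $w(\sigma)\ge(\lambda/K)u(\sigma)$. The union bound gives $\Pr(\sigma>t)\le u(t)$, and $u$ decreases continuously from $|S|$ to 0. It follows that $\Pr(u(\sigma)<y)\le y$ for $0<y\le1$, so $\mathbb E\ln(1/u(\sigma))\le1$. Thus
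$$\mathbb E\ln\frac{w(0)}{w(\sigma)}\le\ln(4KM)+1 .$$

Next, all rates in $S$ are at least $\lambda/K$, and $u(t_1)\ge1/40$. So for $t\le t_1$,
$$\Pr(\sigma\le t)=\prod_{i\in S}(1-e^{-p_it})\le e^{-u(t)}\le\frac1{u(t)}\le40\,e^{-\lambda(t_1-t)/K}.$$
Integrating over $[0,t_1]$ gives $\mathbb E(t_1-\sigma)^+\le40K/\lambda$. Altogether,
$$\mathbb E\int_0^\infty W\le\ln M+\ln(4K)+1+11K\le L+O(1).$$

Substituting into (14) gives $\ell\le(L+O(1))\omega$. This completes Case 2 and proves the upper bound.

### Lower bound

Take $k+1$ pages. Give the last $j$ pages a common probability $q$, and make each of the first $k+1-j$ pages $\Gamma$ times as likely as its successor. For large $\Gamma$, any subset containing one of the first $k+1-j$ pages has conditional entropy below $\ln2$. Hence $h=\ln j$.

By Lemma 1(b), every online algorithm pays at least $Tq$ in expectation.

An offline algorithm can keep the first $k+1-j$ pages permanently and use the other $j-1$ slots for the last $j$ pages. On a miss, it evicts from those slots the page whose next request is furthest away. The next miss occurs only when all $j-1$ candidates have been requested, which takes expected time $H_{j-1}/q$. So $\omega\le q/H_{j-1}$, and the limiting ratio is at least $H_{j-1}\ge\ln j$. ∎

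## 7. Proof of Theorem 2

Part 1 follows from Lemmas 1(a) and 3.

For part 2, let $c_i(t)$ count the requests to page $i$ among the first $t$ requests, and let $C_t$ be LFU's cache after them. Since $C_t$ maximizes the total count among sets of at most $k$ pages,
$$\sum_{i\notin C_t}c_i(t)\le\sum_{i>k}c_i(t).$$
The right side has expectation $t\beta$. Split the pages outside $C_t$ into three groups.

- Tail pages have total mass at most $\beta$.
- Head pages with $c_i(t)>p_it/2$ satisfy $p_i<2c_i(t)/t$. By the inequality above, their expected mass is at most $2\beta$. This group is empty when $t=0$.
- Head pages with $c_i(t)\le p_it/2$ have expected mass at most $\sum_{i\le k}p_ie^{-p_it/8}$, by the Chernoff bound.

For each page $i$,
$$\sum_{t=0}^{T-1}p_ie^{-p_it/8}\le\min(p_iT,9)\le15\bigl(1-(1-p_i)^T\bigr).$$
The sum of $1-(1-p_i)^T$ over the head is the expected number of distinct head pages requested, which is at most $d_T$. So LFU has at most $3T\beta+15d_T$ misses in expectation. Each miss costs at most two loads, which proves part 2.

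Part 3 follows from parts 1 and 2 and Lemma 1(b). ∎

**Example.** Consider a Zipf law $p_i\propto i^{-\alpha}$ with fixed $\alpha\ge0$ and $n>2k$. Pages $k+1,\dots,2k$ show that $h\ge\ln k-\alpha\ln2$, so subset entropy gives only the worst-case order $\log k$. On the other hand, $a_{2k+1}\le\frac12$ gives $x\le2^\alpha\ln2$. Lemma 4(c) then gives $\rho_T\le1+2^\alpha$. So LFU has a constant ratio, uniformly in $k$, $n$ and $T$.

## References

1. S. Chawla and D. Christou. Stochastic weighted caching with per-request predictions. arXiv:2610.16045, 2026.
2. H. Che, Y. Tung and Z. Wang. Hierarchical web caching systems: modeling, design and experimental results. *IEEE J. Sel. Areas Commun.* 20, 2002.
3. D. Christou. The competitive ratio of stochastic $k$-server. arXiv:2612.11992, 2026.
4. R. Fagin. Asymptotic miss ratios over independent references. *J. Comput. Syst. Sci.* 14, 1977.
5. A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator and N. Young. Competitive paging algorithms. *J. Algorithms* 12, 1991.
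6. J. A. Fill and L. Holst. On the distribution of search cost for the move-to-front rule. *Random Structures & Algorithms* 8, 1996.
7. P. Flajolet, D. Gardy and L. Thimonier. Birthday paradox, coupon collectors, caching algorithms and self-organizing search. *Discrete Appl. Math.* 39, 1992.
8. J. F. C. Kingman. The ergodic theory of subadditive stochastic processes. *J. Roy. Statist. Soc. B* 30, 1968.
9. R. Kumar, R. Levin, J. Naor and D. Panigrahi. Stochastic caching via subset entropy. APPROX 2026; arXiv:2607.03947.
10. L. McGeoch and D. Sleator. A strongly competitive randomized paging algorithm. *Algorithmica* 6, 1991.
11. D. Sleator and R. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM* 28, 1985.
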